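\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Hom}{\mathfrak{Hom}}
\newcommand{\Bun}{\mathfrak{Bun}}
\newcommand{\Des}{\mathfrak{Des}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Zr}{Z_{\mathrm{reg}}}

\begin{document}

\title{Morphisms between Bundle Gerbes\\ over Singular Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Morphisms between bundle gerbes are known to descend along surjective submersions, and more generally along maps with local sections. I show that local sections are not needed. Over a base of dimension at least two, descent holds for every generic proper surjection. For generic maps, and for proper analytic maps of finite singularity type, it holds if and only if the map detects the smoothness of functions. An example shows that this criterion fails for arbitrary smooth maps.
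\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A morphism between two bundle gerbes over a manifold $M$ is a twisted vector bundle on some cover of $M$. If the gerbes have surjective submersions $Y_1\to M$ and $Y_2\to M$, the stable isomorphisms of \cite{stevenson} use the cover $P=Y_1\times_M Y_2$. Waldorf \cite{waldorf} admitted bundles of any rank over any surjective submersion $\zeta:Z\to P$. His Theorem 1 says that all these morphisms, and the 2-morphisms between them, descend to $P$.

This theorem has been extended in several ways. Nikolaus and Schweigert \cite{ns} proved that bundle gerbes form a 2-stack for surjective submersions, and Bunk \cite{bunk1} treated larger classes of morphisms. Descent along subductions of diffeological spaces is established in \cite{trans1,trans2} for principal bundles and gerbes, and in \cite{bunk2} for vector bundles. A subduction between manifolds is a map with local sections, and these sections are the basis of all the results just quoted. If one insists that all pullbacks of a cover exist as manifolds, there is no room beyond surjective submersions \cite[Section 5.1]{sites}.

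Having local sections, however, is not a generic property of surjections. The cusp $(t,y)\mapsto(t^3+yt,y)$ has no smooth section near the origin, and no small perturbation removes this defect. In this note I ask for which smooth maps $\zeta$ Waldorf's theorem remains true. The answer depends on the composite $q:Z\to M$. Call $q$ a \emph{quotient map} if a function $f$ on $M$ is smooth whenever $f\circ q$ is smooth. For $\dim Z\geq\dim M\geq2$ the results are as follows.
\begin{enumerate}
\item[1)] For generic $q$, descent holds if and only if every compact subset of $M$ is the image of a compact set. So for generic proper maps, surjectivity is the only condition. The dimensions need not be such that stable maps are dense.
\item[2)] For generic $q$, and for every proper real analytic $q$ of finite singularity type, descent holds if and only if $q$ is a quotient map.
\item[3)] There is a proper smooth quotient map with dense regular points for which descent fails. So the criterion in 2) does not extend to all smooth maps.
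\end{enumerate}
Surjective submersions are generic in the sense used here, so that 1) contains the original theorem. I do not obtain a criterion for arbitrary smooth maps.

The proof descends a bundle over the image of the regular points, where sections exist. The main step is to show that all covariant derivatives of the curvature stay bounded near the remaining points, which are then removable singularities. The closest results without local sections that I know are the composite function theorems of Glaeser \cite{glaeser} and Bierstone--Milman \cite{bm1}. They concern functions, and they assume that the function is formally a composite. Here the corresponding formal statement has to be proved. I borrow the division of forms from the de Rham--Saito lemma \cite{saito}, and the use of a radial gauge from the theory of removable singularities \cite{uhlenbeck}.

Section \ref{sec1} contains the definitions and the lemmas on removable singularities. In Section \ref{sec2} we state and prove 1) and 2) (Theorem \ref{main}). Section \ref{sec3} gives examples and proves 3) (Proposition \ref{counter}).

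\paragraph{Conventions.}
Manifolds are Hausdorff, second countable and of pure dimension. $M$ is connected, $n=\dim M$ and $m=\dim Z$. As in \cite{waldorf}, vector bundles are complex, of constant finite rank, and carry a hermitian metric and a compatible connection. Their morphisms preserve both, and $\Bun(M)$ is the resulting category. Frames are unitary. A set \emph{has dimension $\leq d$} if it is covered by countably many smooth images of $d$-manifolds; for $d<0$ this means that it is empty.

\section{Singular Covers}
\label{sec1}

\subsection{Descent Data and 1-Morphisms}

Let $q:Z\to M$ be smooth. We write $\Zr$ for the set where $q$ is a submersion, and put
\begin{equation*}
U:=q(\Zr),\qquad B:=M\setminus U,\qquad Z^{[2]}:=\{(z,z')\in Z\times Z\mid q(z)=q(z')\}.
\end{equation*}
The set $Z^{[2]}$ need not be a manifold. A map into it is called smooth if it is smooth as a map into $Z\times Z$. A point of $Z^{[2]}$ is a \emph{regular pair} if both entries lie in $\Zr$.

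\begin{definition}
A descent datum for $q$ consists of a vector bundle $E$ over $Z$ and unitary maps $g(z,z'):E_{z'}\to E_z$ for $(z,z')\in Z^{[2]}$, subject to two axioms:
\begin{itemize}
\item[(D1)] $g(z,z')\,g(z',z'')=g(z,z'')$.
\item[(D2)] $g$ commutes with parallel transport along smooth curves in $Z^{[2]}$.
\end{itemize}
A morphism of descent data is a morphism of vector bundles commuting with $g$.
\end{definition}

We obtain a category $\Des(q)$ and a pullback functor $q^*:\Bun(M)\to\Des(q)$. The pullback of $g$ along any smooth map from a manifold to $Z^{[2]}$ is smooth and parallel, since by (D2) it is locally obtained from one value by radial transport. So our definition agrees with the diffeological one, and with the usual one if $q$ is a submersion.

Over $U$ the functor $q^*$ is an equivalence, by the usual argument. Namely, the bundles $s^*E$, for local sections $s$ of $q$, glue to a bundle $\bar E$ over $U$, and the maps $g(z,s(q(z)))$ define an isomorphism $q^*\bar E\cong E$ over $q^{-1}(U)$.

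Now let $\G_1,\G_2$ be bundle gerbes over $M$. Thus $\G_i$ has a surjective submersion $Y_i\to M$, a 2-form $C_i$ on $Y_i$, a line bundle $L_i$ over $Y_i^{[2]}$ of curvature $\mathrm{pr}_2^*C_i-\mathrm{pr}_1^*C_i$, and an associative product $\mu_i$. Let $\zeta:Z\to P=Y_1\times_MY_2$ be any smooth map lifting $q$. We write $\zeta(z)=(y_1,y_2)$ and $\zeta(z')=(y_1',y_2')$.

\begin{definition}
A 1-morphism $\G_1\to\G_2$ over $\zeta$ consists of a vector bundle $A$ over $Z$, say of rank $r$, and of unitary maps
\begin{equation*}
\alpha(z,z'):L_1(y_1,y_1')\otimes A_{z'}\longrightarrow A_z\otimes L_2(y_2,y_2'),\qquad(z,z')\in Z^{[2]},
\end{equation*}
which commute with parallel transport along smooth curves in $Z^{[2]}$. We require:
\begin{itemize}
\item[(1M1)] $\frac1r\mathrm{tr}(\mathrm{curv}(A))=C_2-C_1$ on $Z$.
\item[(1M2)] $\alpha(z,z'')(\mu_1\otimes1)=(1\otimes\mu_2)(\alpha(z,z')\otimes1)(1\otimes\alpha(z',z''))$.
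\end{itemize}
A 2-morphism over $\zeta$ is a morphism of vector bundles commuting with $\alpha$.
\end{definition}

We denote this category by $\Hom_\zeta(\G_1,\G_2)$. For a surjective submersion $\zeta$, its objects are those of \cite[Definition 2]{waldorf}. For $\zeta=\mathrm{id}_P$ it is the category $\Hom_{FP}(\G_1,\G_2)$. The content of \cite[Theorem 1]{waldorf} is that
\begin{equation}
\label{pull}
\zeta^*:\Hom_{FP}(\G_1,\G_2)\longrightarrow\Hom_\zeta(\G_1,\G_2)
\end{equation}
is an equivalence whenever $\zeta$ is a surjective submersion.

\begin{lemma}
\label{untwist}
Suppose that $U$ is dense and that $q^*$ is an equivalence over every open subset of $M$. Then (\ref{pull}) is an equivalence.
\end{lemma}

\begin{proof}
Both categories glue along open covers of $M$, so we may assume that there are sections $s_i:M\to Y_i$. Put
\begin{equation*}
E_z:=L_1(s_1(q(z)),y_1)\otimes A_z\otimes L_2(y_2,s_2(q(z))).
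\end{equation*}
The products $\mu_i$ turn $\alpha$ into maps $E_{z'}\to E_z$, and (1M2) into (D1). The construction is reversed by tensoring with the dual line bundles. It identifies $\Hom_\zeta$ with the full subcategory of $\Des(q)$ given by $\frac1r\mathrm{tr}(\mathrm{curv}(E))=q^*\rho$, where $\rho=s_2^*C_2-s_1^*C_1$. The same construction for $\mathrm{id}_P$, followed by descent along $P\to M$, identifies $\Hom_{FP}$ with the bundles over $M$ satisfying $\frac1r\mathrm{tr}(\mathrm{curv})=\rho$. Then $\zeta^*$ becomes $q^*$. The two trace conditions correspond, because pullback of forms is injective when $U$ is dense.
\end{proof}

\subsection{Two Classes of Maps}

From now on $m\geq n\geq2$. We call $q$ \emph{compact-covering} if every point of $M$ has a neighbourhood contained in the image of a compact set. Proper surjections and surjective submersions have this property. A compact-covering map is a topological quotient map. Like the property of being a quotient map in the smooth sense, it passes to $q^{-1}(V)\to V$ for open $V\subset M$.

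Recall that a \emph{fold} and a \emph{cusp} are germs with the normal forms
\begin{equation*}
(v,y)\mapsto(Q(v),y)\quad\text{ and }\quad(t,v,y)\mapsto(t^3+y_1t+Q(v),y),
\end{equation*}
where $y\in\R^{n-1}$ and $Q$ is a non-degenerate quadratic form \cite{morin}.

\begin{definition}
The map $q$ is generic if the following holds:
\begin{itemize}
\item[(T1)] Its 1-jet is transversal to the strata of constant rank.
\item[(T2)] The critical points other than folds form a set of dimension $\leq n-2$.
\item[(T3)] There is a set $N\subset M$ of dimension $\leq n-3$ such that the critical points in any fibre over $M\setminus N$ are: none, one fold, one cusp, or two folds whose hypersurfaces of critical values are transversal.
\item[(T4)] At pairs of distinct points, $q\times q$ is transversal to the diagonal. The regular pairs are dense in the resulting manifold.
\end{itemize}
\end{definition}

Generic maps form a residual set in the Whitney topology. Indeed, by \cite{boardman}, the critical set of a residual set of maps consists of folds in dimension $n-1$, cusps in dimension $n-2$, and a remainder of dimension $\leq n-3$. The other conditions follow from multijet transversality \cite[Chapter II, \S4]{gg}. Since $P\to M$ is a submersion, the same theorems show that $q$ is generic for a residual set of maps $\zeta$. Every submersion is generic.

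By (T1), near a point of rank $\rho$ there are smooth frames of $TZ$ and $q^*TM$ in which
\begin{equation}
\label{schur}
dq=\begin{pmatrix}1_\rho&0\\0&X\end{pmatrix},
\end{equation}
and the entries of $X$ are part of a coordinate system centred at that point. To see this, take for $X$ the Schur complement of an invertible block. In particular, $\Zr$ is dense.

\begin{definition}
A real analytic map $q$ has finite singularity type if, at each critical point $z$, the components of $q-q(z)$ and the maximal minors of $dq$ generate an ideal of finite codimension in the local ring.
\end{definition}

We say that we are in the \emph{analytic case} if $q$ is proper, real analytic and of finite singularity type. The complexified germ of $q$ is then finite on its critical locus. By Sard's theorem this locus and its image have dimension $\leq n-1$. We note three consequences. First, $\Zr$ is dense. Second, critical points are isolated within the critical points of their fibre, so the fibres over $B$ are finite. Third, at each $p\in B$ there is an analytic germ $\Delta\neq0$ that vanishes on the critical values. If $m=n$, every germ of $q$ is finite.

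\begin{lemma}
\label{thin}
\begin{itemize}
\item[a)] Let $q$ be generic and compact-covering. Then $B$ has dimension $\leq n-2$. If $b\in B\setminus N$, then $m=n$ and the fibre over $b$ is a single cusp.
\item[b)] Let $B'\subset M$ have dimension $\leq n-2$. If $q$ is generic, or if we are in the analytic case and $B'$ is subanalytic, then $q^{-1}(B')$ has dimension $\leq m-2$.
\end{itemize}
\end{lemma}

\begin{proof}
a) The fibre over $b\in B\setminus N$ is non-empty and has no regular points. So it consists of one or two folds with definite $Q$, or of one cusp without $v$-variables. Since $q$ is compact-covering, it maps every neighbourhood of the fibre onto a neighbourhood of $b$. One half-space, or two with transversal boundaries, do not cover a neighbourhood. This excludes the folds, and (T2) gives the bound.

b) The claim is clear on $\Zr$. In the generic case, the fold locus is immersed by $q$, and (T2) takes care of the other critical points. In the analytic case, $q$ has discrete fibres on its critical set.
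\end{proof}

\subsection{Removable Singularities}

\begin{lemma}
\label{parallel}
Let $E$ be a vector bundle over a $d$-manifold $X$, let $C\subset X$ be closed, and let $s$ be a bounded parallel section over $X\setminus C$. Suppose that
\begin{itemize}
\item[a)] $C$ has dimension $\leq d-2$, or
\item[b)] $C$ is subanalytic and nowhere dense, and $s$ extends continuously to $X$.
\end{itemize}
Then $s$ extends to a smooth parallel section over $X$.
\end{lemma}

\begin{proof}
In a chart, almost every line parallel to a given axis misses $C$ in case a), and meets it in a discrete set in case b). Hence the equations $\partial_js=-A_js$ hold in the sense of distributions, where $A$ is the connection form. By induction, all derivatives of $s$ are locally bounded.
\end{proof}

We also use that, for a bundle which is smooth up to the boundary of a box, parallel sections over the interior extend smoothly to the boundary. This follows by radial transport from an interior point.

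For a bundle over an open subset of $\R^n$ with curvature $F$, let $F_{ij}:=F(\partial_i,\partial_j)$. For longer words $w$ in the indices define $F_{jw}:=\nabla_jF_w$. In a frame,
\begin{equation}
\label{rec}
\partial_jF_w=F_{jw}-[A_j,F_w].
\end{equation}
We call the bundle \emph{bounded} if each $F_w$ is bounded. Let $V=(-1,1)^n$ and
\begin{equation*}
V^\pm=V\cap\{\pm x_1\geq0\},\qquad H=V^+\cap V^-,\qquad\Sigma=V\cap\{x_1=x_2=0\}.
\end{equation*}

\begin{lemma}
\label{remove}
\begin{itemize}
\item[a)] A bounded bundle over an open box extends smoothly to the closed box.
\item[b)] Let $E^\pm$ be bundles over $V^\pm$, and let $\tau:E^-|_H\to E^+|_H$ be an isomorphism that intertwines all $F_w$. Then $E^\pm$ glue along $\tau$ to a bundle over $V$.
\item[c)] A bounded bundle over $V\setminus\Sigma$ extends to $V$ if its holonomy around the circle of radius $\epsilon$ in the $(x_1,x_2)$-plane tends to $1$ as $\epsilon\to0$.
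\item[d)] If $C\subset V$ is closed and has dimension $\leq n-3$, a bounded bundle over $V\setminus C$ extends to $V$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider a bounded bundle over a bounded open set that is star-shaped with respect to $0$. In the radial gauge,
\begin{equation*}
A_j(x)=\int_0^1t\sum_ix_iF_{ij}(tx)\,dt.
\end{equation*}
If all $F_w$ have bounded derivatives up to order $k$, then so does $A$, and by (\ref{rec}) all $F_w$ have bounded derivatives up to order $k+1$. So all derivatives of $A$ are bounded. This proves a).

For d), move the origin to a point outside $C$. The set $C^*=V\cap\{tx\mid x\in C,\ t\geq1\}$ is closed in $V$, has dimension $\leq n-2$, and has a star-shaped complement. Almost all lines parallel to an axis miss it. So the distributional derivatives of $A$ on $V$ are bounded, and $A$ extends smoothly. By Lemma \ref{parallel} a), the resulting bundle agrees with the given one over all of $V\setminus C$.

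For b), choose frames over $H$ that correspond under $\tau$, and extend them by transport in the $x_1$-direction. Then $A_1=0$, all $F_w$ are continuous on $V$, and
\begin{equation*}
A_j(x)=A_j(0,x_2,\dots,x_n)+\int_0^{x_1}F_{1j}\,dx_1,
\end{equation*}
with the same first term on both sides of $H$. If all $F_w$ are $C^k$ on $V$, then $A$ is $C^k$, and by (\ref{rec}) all $F_w$ are $C^{k+1}$. Hence $A$ is smooth.

For c), use a) to extend the bundle from the two open half-boxes to bundles $E^\pm$ over $V^\pm$. Over each of the two components of $H\setminus\Sigma$, the given bundle identifies $E^-$ with $E^+$. These isomorphisms $\tau_1,\tau_2$ extend smoothly to $\Sigma$. The limit of the holonomies is conjugate to $(\tau_1^{-1}\tau_2)^{\pm1}$ at the origin. So $\tau_1=\tau_2$ at the origin, and therefore along $\Sigma$, both being parallel. By Lemma \ref{parallel} b) they form one isomorphism over $H$. It intertwines the $F_w$ by continuity, so b) applies. By Lemma \ref{parallel} b) again, the glued bundle extends the given one.
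\end{proof}

\section{Descent along Singular Covers}
\label{sec2}

Let $\mathcal I_0$ be the trivial bundle gerbe with vanishing 2-form.

\begin{theorem}
\label{main}
Let $\dim Z\geq\dim M\geq2$. Let $q:Z\to M$ be generic, or proper, real analytic and of finite singularity type. The following are equivalent:
\begin{itemize}
\item[(i)] For all bundle gerbes $\G_1,\G_2$ over $M$ and all smooth lifts $\zeta:Z\to Y_1\times_MY_2$ of $q$, the functor
\begin{equation*}
\zeta^*:\Hom_{FP}(\G_1,\G_2)\longrightarrow\Hom_\zeta(\G_1,\G_2)
\end{equation*}
is an equivalence of categories.
\item[(ii)] This holds for $\G_1=\G_2=\mathcal I_0$.
\item[(iii)] $q^*:\Bun(M)\to\Des(q)$ is an equivalence of categories.
\item[(iv)] $q$ is a quotient map.
\end{itemize}
If $q$ is generic, they hold if and only if $q$ is compact-covering. In particular, they hold for every generic proper surjection.
\end{theorem}

The proof uses the following published results. In them, subanalytic maps are understood to have relatively compact graphs.
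\begin{itemize}
\item \emph{Division} \cite[Chapter VI]{malgrange}. Let $T$ be a matrix of real analytic functions and $\sigma$ a vector of smooth functions. If $\sigma=T\tau$ has a formal solution $\tau$ at every point, it has a smooth solution.
\item \emph{Uniformization} \cite[Theorem 0.1]{bm2}. A closed subanalytic set is the image of a proper analytic map from a real analytic manifold.
\item \emph{Choice and finiteness} \cite{dm}. A subanalytic surjection has a subanalytic section. In a subanalytic family of functions of one variable, each member is $C^1$ and monotone on a uniformly bounded number of intervals that cover its domain up to finitely many points.
\item \emph{Puiseux expansion with parameters} \cite{pawlucki}. Let $s(x,y)$ be a bounded subanalytic map, defined for small $x>0$ and $y$ in an open set. There is an integer $e\geq1$ such that, for $y$ outside a closed nowhere dense subanalytic set, $s(t^e,y)$ extends analytically to a neighbourhood of $(0,y)$.
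\end{itemize}

\subsection{Necessity}

This part needs neither genericity nor analyticity. For a real 1-form $a$, let $L_a$ be the trivial line bundle with connection $d+\mathrm ia$. We call a 1-form $a$ on $Z$ \emph{basic} if $(L_a,1)$ is a descent datum. Condition (ii) says that $q^*$ is an equivalence on bundles with traceless curvature. Either of (ii) and (iii) implies:
\begin{equation}
\label{basic}
\text{if $a$ is basic, then $da=q^*\Omega$ for a smooth 2-form $\Omega$ on $M$.}
\end{equation}
Indeed, $L_a\oplus L_{-a}$ descends, together with its automorphism $\tau=\mathrm{diag}(1,-1)$, and $\mathrm{tr}(\tau F)$ pulls back to $2\mathrm i\,da$.

\begin{proposition}
\label{necessary}
Let $n\geq2$ and let $q$ be smooth with $\Zr$ dense. Each of (ii) and (iii) implies that $q$ is a quotient map. Every quotient map is compact-covering.
\end{proposition}

\begin{proof}
Assume (ii) or (iii). If $q(Z)$ were not dense, there would be a 1-form $b$ with $db\neq0$ that vanishes near $q(Z)$. Then $L_b\oplus L_{-b}$ would become trivial in $\Des(q)$ without being trivial. So $q(Z)$ and $U$ are dense.

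We claim that every $f$ with $f\circ q$ smooth agrees on $q(Z)$ with a smooth function. By a partition of unity we may assume that $f$ has compact support in a chart $\R^n$. The forms $(f\circ q)\,q^*dx_j$ are basic. By (\ref{basic}), the forms $df\wedge dx_j$ extend smoothly from $U$. Since $n\geq2$, so does $df$. Its extension is closed and compactly supported, hence equal to $df_0$ for a compactly supported smooth $f_0$. Now $(f-f_0)\circ q$ is locally constant. For every real $\lambda$, the function $\exp(\mathrm i\lambda(f-f_0)\circ q)$ is an automorphism of the trivial descent datum, and thus constant. So $f-f_0$ is constant on $q(Z)$, which proves the claim.

It remains to show that a map with dense image and the claimed property is compact-covering. It is then surjective, hence a quotient map. This also gives the last assertion, as quotient maps are surjective. Suppose that no compact set covers a neighbourhood of $p$. Let $Z_k$ be compact sets whose interiors exhaust $Z$. Choose disjoint closed balls $D_k$ tending to $p$ with $D_k\cap q(Z_k)=\emptyset$. Let $f$ be a sum of bump functions of height one, one in each $D_k$. Then $f\circ q$ is a locally finite sum, hence smooth. But no continuous function agrees with $f$ on a dense set.
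\end{proof}

\subsection{The Fibres}

For the rest of the proof we make the following assumption:
\begin{itemize}
\item[(S)] $q$ is generic and compact-covering, or $q$ is a quotient map in the analytic case.
\end{itemize}
Then $U$ is dense. We fix a descent datum $(E,g)$, and write $\bar E$ for its descent over $U$. Analytic germs are allowed to take complex values.

\begin{lemma}
\label{germ}
In the analytic case, let $p\in B$ and let $f$ be an analytic germ along $q^{-1}(p)$ with $f(z)=f(z')$ for all regular pairs near this fibre. Then there is one formal power series $h$ at $p$ such that $(\Delta\circ q)f=h\circ q$ at every point of the fibre.
\end{lemma}

\begin{proof}
The function $(\Delta\circ q)f$ vanishes on the fibres that contain a critical point, and is constant on the other fibres near $p$. So it is the pullback of a function, which is smooth by (S). Take its Taylor series.
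\end{proof}

A map of generic rank $n$ induces an injection on formal power series at a point of $M$. Indeed, by the chain rule the kernel is stable under all partial derivatives.

\begin{lemma}
\label{fibres}
\begin{itemize}
\item[a)] For any descent datum for any analytic map, $g$ is continuous on $Z^{[2]}$.
\item[b)] Consider a continuous section of $\mathrm{End}(E)$, or a continuous bundle map $q^*E'\to E$ with $E'$ a bundle over $M$. If it commutes with $g$ over a dense subset of $M$, it commutes with $g$ everywhere.
\end{itemize}
\end{lemma}

\begin{proof}
a) Let $W\to Z^{[2]}$ be a uniformization. It is a topological quotient map, and the pullback of $g$ to $W$ is smooth.

b) Call $z\neq z'$ \emph{adjacent} if $(z,z')$ is a limit of regular pairs. At such a pair $g$ is continuous, by a) or by (T4). The regular pairs map openly to $M$, so those over a dense subset are dense among them. This proves the claim for adjacent pairs. By (D1) it suffices to connect any two points of a fibre by a chain of adjacent pairs.

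In the generic case, (T4) does this in one step. In the analytic case, a regular point is adjacent to all other points of its fibre, since $\Zr$ is dense and there is a local section through that point. So let $p\in B$, and suppose that the finite fibre over $p$ has more than one chain class. Let $f$ be $1$ near one class and $0$ near the others. Lemma \ref{germ} applies and gives both $h=\Delta$ and $h=0$, a contradiction.
\end{proof}

\subsection{Regularity of the Curvature}

\begin{proposition}
\label{regular}
Choose coordinates on an open set $V\subset M$, analytic ones in the analytic case. For each word $w$, the pullback $q^*F_w$ of the derivative $F_w$ of the curvature of $\bar E$ extends to a smooth section of $\mathrm{End}(E)$ over $q^{-1}(V)$.
\end{proposition}

By Lemma \ref{fibres} b), the extensions commute with $g$. Since $q$ is compact-covering, it also follows that each $F_w$ is bounded on the part of $U$ in any compact subset of $V$.

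\medskip

\noindent\textit{Proof, unless $m=n$ and we are in the analytic case.}
We use induction on the length of $w$. Let $\sigma$ be the curvature of $E$, or the form $\nabla(q^*F_w)$ for a word already treated. This is a smooth $\mathrm{End}(E)$-valued $k$-form, $k=2$ or $1$. Over $\Zr$,
\begin{equation}
\label{divide}
\sigma=\sum_I\sigma_I\,dq_I,
\end{equation}
and the coefficients $\sigma_I$ are the sections that we want to extend. The problem is local on $Z$, and is not affected by a smooth change of frame in $TZ$ or $q^*TM$. By (\ref{schur}) we may therefore assume in both cases that the matrix of $dq$ is analytic. For each maximal minor $J$, Cramer's rule shows that $J^k\sigma_I$ extends smoothly.

Let $m>n$. The complex zero set of the maximal minors has codimension at least $m-n+1\geq2$. So at each point the minors have no common factor in the formal power series ring. The Taylor series of $J^k\sigma_I$, divided by $J^k$, is an element of the fraction field that does not depend on $J\neq0$. By unique factorization it is a power series. Thus (\ref{divide}) is formally solvable everywhere, and hence smoothly solvable by the division theorem. The solution is unique on $\Zr$.

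Let $m=n$ and let $q$ be generic. Near a fold, $q(t,y)=(t^2,y)$. The map $g$ lifts the involution $t\mapsto-t$ to a parallel isomorphism which is the identity on $t=0$. In a frame that is parallel in the $t$-direction, this lift is the identity matrix. The form $\sigma$ comes from $M$ where $t\neq0$, so its matrix is invariant under the involution. The coefficients of the terms containing $dt$ are then odd in $t$, and so are divisible by $t$. Thus the $\sigma_I$ are smooth near folds.

Now let $J=\det dq$, and suppose that $u=J^l\sigma_I$ extends smoothly for some $l\geq1$. Then $u$ vanishes on the folds. By (\ref{schur}) and (T2) these are dense in $\{J=0\}$. At a critical point, (\ref{schur}) presents this set as the cone $\{\det X=0\}$, so every homogeneous Taylor component of $u$ vanishes on the cone. The polynomial $\det X$ is irreducible and changes sign, and therefore divides each component. By the division theorem $u/J$ is smooth. After $k$ such steps we see that $\sigma_I$ is smooth.
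\hfill$\square$

\medskip

In the remaining case the ramification divisor may have almost no real points. We replace the fold involution by a Galois group.

\medskip

\noindent\textit{Proof in the analytic case with $m=n$.}
By Cramer's rule and induction, each $q^*F_w$ becomes smooth after multiplication by a power of $J=\det dq$. So it has a formal meromorphic expansion at each point. By the division theorem it suffices to show that these expansions have no poles. This is clear over $U$. Let $p\in B$ have the fibre $\{z_1,\dots,z_l\}$. Choose frames of $E$ near the $z_i$ in which all $g(z_i,z_j)$ are the identity.

Let $\Oo$ and $\Oo_i$ be the analytic local rings at $p$ and $z_i$, with fraction fields $K$ and $K_i$. A hat denotes completion. Each $\Oo_i$ is finite over $\Oo$. Choose a finite Galois extension $K'/K$ into which all $K_i$ embed, with group $\Gamma$, and let $\Phi$ be the disjoint union of the sets of $K$-embeddings $K_i\to K'$. Let $R$ be the integral closure of $\Oo$ in $K'$. It is a normal analytic local algebra. So $\hat R=R\otimes_\Oo\hat\Oo$ is a normal local domain with residue field $\C$; let $\mathbb K$ be its fraction field. By flatness, $\hat R^\Gamma=\hat\Oo$, and the stabilizer of $\varphi:K_i\to K'$ has the fixed ring $\varphi(\hat\Oo_i)$.

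The derivations $\partial_j$ extend uniquely to $\mathbb K$ and commute with $\Gamma$. Through $\varphi\in\Phi$, the expansions at $z_i$ give a connection $\nabla^\varphi$ on the matrix space $\Mat(\mathbb K)$, and elements $F^\varphi_w$ of this space. They satisfy $F^\varphi_{jw}=\nabla^\varphi_jF_w^\varphi$ and $\gamma F_w^\varphi=F_w^{\gamma\varphi}$ for $\gamma\in\Gamma$.

\smallskip

i) \emph{A connected graph on $\Phi$.}
Let $(u,u'):W\to Z^{[2]}$ be a uniformization. Consider a point $\xi\in W$ over some $(z_i,z_j)$ at which $q\circ u$ has generic rank $n$, and let $\Oo_\xi$ be its local ring. For each $K$-embedding $\iota$ of $K'$ into an algebraic closure of $\Frac(\Oo_\xi)$, there are $\varphi,\varphi'\in\Phi$ with $u^*=\iota\varphi$ and $u'^*=\iota\varphi'$. We join $\varphi$ and $\varphi'$ by an edge. The graph so defined is $\Gamma$-invariant.

Suppose that it is disconnected. Then there is a non-constant $\Gamma$-equivariant function $\Phi\to K'$ that is constant on components. To get one, take the indicator function of a $\Gamma$-invariant component if there is one. Otherwise, assign to one component an element of $K'\setminus K$ fixed by its stabilizer, and extend equivariantly and by zero. An equivariant function has the form $\varphi\mapsto\varphi(f_i)$ with $f_i\in K_i$. After clearing denominators from $\Oo$, the $f_i$ form an analytic germ $f$ along the fibre. It satisfies $f\circ u=f\circ u'$ near each $\xi$ as above. The components of $W$ on which $q\circ u$ has smaller rank lie over a null set of $M$. By properness and continuity, $f$ therefore takes equal values on all regular pairs near the fibre. Lemma \ref{germ} gives $\varphi(f_i)=h/\Delta$ for all $\varphi$, a contradiction.

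Along an edge we have the following relation. The ring $R'=\Oo_\xi[\iota R]$ is an analytic local domain, so $\hat R'$ is a domain. The local homomorphism $\iota:\hat R\to\hat R'$ is injective, because it is injective on $\hat\Oo$ and $\hat R$ is a domain integral over $\hat\Oo$. The Taylor series of $g(u,u')$ at $\xi$ is a matrix $\hat g$ over $\hat R'$ with
\begin{equation}
\label{edge}
\hat g\equiv1\ \text{ modulo the maximal ideal},\qquad\iota F^\varphi_w=\hat g\,(\iota F^{\varphi'}_w)\,\hat g^{-1}.
\end{equation}
The second equation holds because it holds wherever $(u,u')$ is a regular pair, and these points are dense near $\xi$.

\smallskip

ii) \emph{A lattice.}
By (\ref{edge}) and connectedness, the $\mathbb K$-linear relations among the $F_w^\varphi$ do not depend on $\varphi$. So there is a $\mathbb K$-vector space $\mathcal H$, spanned by symbols $[w]$, with injections
\begin{equation*}
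\ev_\varphi:\mathcal H\to\Mat(\mathbb K),\qquad[w]\mapsto F_w^\varphi.
\end{equation*}
The group $\Gamma$ acts semilinearly on $\mathcal H$, fixing the symbols, and $\ev_{\gamma\varphi}\gamma=\gamma\,\ev_\varphi$. The rule $\nabla_j[w]=[jw]$ defines a $\Gamma$-invariant connection on $\mathcal H$, which corresponds to $\nabla^\varphi$ under every $\ev_\varphi$.

Let $\Lambda_i$ be the intersection of $\Mat(\hat\Oo_i)$ with the $\Frac(\hat\Oo_i)$-span of the expansions of the $q^*F_w$ at $z_i$. It is stable under the connection of $\mathrm{End}(E)$. The quotient $\Mat(\hat\Oo_i)/\Lambda_i$ is thus a finitely generated module with a connection. Its Fitting ideals are stable under all derivations, so it is free. Hence $\Lambda_i$ is a direct summand. It follows that
\begin{equation*}
\Lambda_\varphi:=\ev_\varphi^{-1}(\Mat(\hat R))
\end{equation*}
is a free $\hat R$-lattice in $\mathcal H$, whose image is the direct summand generated by $\varphi(\Lambda_i)$.

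We claim that $\Lambda_\varphi$ does not depend on $\varphi$. As $\hat R$ is normal, it suffices to check this after localizing at a prime of height one, with uniformizer $\varpi$. Since $\hat R$ is smooth at this prime, there is a derivation $\delta=\sum c_j\partial_j$, $c_j\in\mathbb K$, that preserves the local ring and has $\delta\varpi=1$. The connection forms of $E$ are regular on $Z$, so $\nabla_\delta$ preserves each localized $\Lambda_\varphi$. If an element of $\Lambda_\varphi$ had a pole of order $k>0$ relative to $\Lambda_{\varphi'}$, its derivative would have a pole of order $k+1$. Iteration would contradict the finite generation of $\Lambda_\varphi$. We write $\Lambda$ for the common lattice. It is $\Gamma$-invariant.

\smallskip

iii) \emph{An invariant basis.}
Let $\mathfrak m$ be the maximal ideal of $\hat R$. The reduction $\overline\ev_\varphi:\Lambda/\mathfrak m\Lambda\to\Mat(\C)$ is injective, since $\ev_\varphi(\Lambda)$ is a direct summand. By (\ref{edge}) and connectedness it does not depend on $\varphi$. From $\overline\ev_{\gamma\varphi}\gamma=\overline\ev_\varphi$ we conclude that $\Gamma$ acts trivially on $\Lambda/\mathfrak m\Lambda$. By Nakayama's lemma, averaging a basis of $\Lambda$ over $\Gamma$ gives an invariant basis $(s_a)$. The matrices $\ev_\varphi(s_a)$ are fixed by the stabilizer of $\varphi$, so they come from a basis of $\Lambda_i$.

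Write
\begin{equation*}
\nabla s_a=\sum_b\theta_a^b\,s_b\quad\text{ and }\quad\sum_{j<k}[jk]\,dx_j\wedge dx_k=\sum_a\omega^as_a.
\end{equation*}
The forms $\theta_a^b$ and $\omega^a$ are $\Gamma$-invariant, so they have coefficients in $\Frac(\hat\Oo)$. Their pullbacks to $z_i$ are regular, because $\Lambda_i$ is stable under the connection and contains the components of the curvature of $E$. But a meromorphic form with regular pullback along a finite germ is itself regular. Indeed, at the generic point of a prime divisor, pullback takes a basis of the logarithmic forms to a basis of the logarithmic forms, and multiplies residues by the ramification index. So the form is logarithmic with zero residue.

Hence $\theta_a^b$ and $\omega^a$ have coefficients in $\hat\Oo$. By induction every $[w]$ lies in the $\hat\Oo$-span of the $s_a$. Therefore the expansion of $q^*F_w$ at $z_i$ has no poles.
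\hfill$\square$

\subsection{Proof of the Theorem}

Clearly (i) implies (ii). By Proposition \ref{necessary}, each of (ii) and (iii) implies (iv), and (iv) implies that $q$ is compact-covering. Assumption (S) passes to open subsets of $M$. By Lemma \ref{untwist} it therefore remains to show that under (S) the functor $q^*$ is (a) fully faithful and (b) essentially surjective.

(a) A morphism of descent data $q^*E_1\to q^*E_2$ comes from a unique family of linear maps over $M$. This family is continuous, since $q$ is a topological quotient map. It is smooth and parallel over $U$. The set $B$ has dimension $\leq n-2$ in the generic case, and is subanalytic and nowhere dense in the analytic case. So Lemma \ref{parallel} applies.

(b) By (a), local descents of $(E,g)$ glue uniquely. We may therefore replace $M$ by a small relatively compact coordinate box. The bundle $\bar E$ is then bounded, by Proposition \ref{regular}. We extend it in three steps.

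\smallskip

\emph{Codimension one.} This step is needed only in the analytic case. Choose a subanalytic section $s$ of $q$. There is a closed subanalytic set $B'\subset B$ of dimension $\leq n-2$ with the following property. Near each point of $B\setminus B'$ there are analytic coordinates $(x_1,y)$ in which $B=H$, and in which
\begin{equation*}
c_\pm(t,y):=s(\pm t^e,y),\qquad t>0,
\end{equation*}
extend analytically to $t=0$. This follows from a stratification of $B$ and the Puiseux theorem. Let $s_\pm:V^\pm\to Z$ be the resulting continuous sections.

By Lemma \ref{remove} a), $\bar E$ extends from the two open half-boxes to bundles $E^\pm$ over $V^\pm$. For $t>0$, the pullback of $E^\pm$ along $(t,y)\mapsto(\pm t^e,y)$ is isomorphic to $c_\pm^*E$. This isomorphism is parallel, so it extends smoothly to $t=0$. We obtain continuous isomorphisms $j_\pm:E^\pm\to s_\pm^*E$, which are smooth and parallel along $H$ and take $F_w$ to $q^*F_w$. Put
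\begin{equation*}
\tau:=j_+^{-1}\circ g(s_+,s_-)\circ j_-\qquad\text{over }H.
\end{equation*}
The $q^*F_w$ commute with $g$, so $\tau$ intertwines the $F_w$. Lemma \ref{remove} b) gives a bundle $\tilde E$ over $V$. The two maps $g(z,s_\pm(q(z)))\circ j_\pm$ agree over $H$ by (D1). By Lemma \ref{fibres} a) they define a continuous unitary map $q^*\tilde E\to E$, which commutes with $g$. It is parallel outside $q^{-1}(H)$, hence everywhere by Lemma \ref{parallel} b).

So the datum descends over $M\setminus B'$. In the generic case this holds with $B':=B$. In both cases $B'$ has dimension $\leq n-2$, and we again write $\bar E$ for the descended bundle. It is still bounded, as $U$ is dense.

\smallskip

\emph{Codimension two.} Outside a set of dimension $\leq n-3$, each point $b\in B'$ has the following properties. Its fibre is finite, $q$ is analytic near this fibre in suitable coordinates centred at $b$, and in these coordinates $B'\subset\Sigma$ near $b$. Moreover, there is a subanalytic section $s$ near $b$ whose values approach the fibre as the argument tends to $b$. In the analytic case this follows from a stratification of $B'$ and from properness. In the generic case it follows from Lemma \ref{thin} a), because $t^3+y_1t=x$ has a simple real root unless $x=y_1=0$.

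We verify the holonomy condition of Lemma \ref{remove} c). Choose frames of $E$ near the points of the fibre in which $g$ is the identity at these points. The circle of radius $\epsilon$ splits into a bounded number of arcs, on each of which $s$ is $C^1$ and has monotone coordinates. As $\epsilon\to0$, each lifted arc lies in a vanishingly small neighbourhood of one point of the fibre. By monotonicity its length tends to zero, and so the transport along it tends to $1$. The holonomy of $\bar E$ is the product of these transports and of the values of $g$ between the end points of consecutive lifted arcs. These values tend to $1$ by Lemma \ref{fibres} a). Hence the holonomy tends to $1$, and $\bar E$ extends over a neighbourhood of $b$.

\smallskip

\emph{Higher codimension.} By Lemma \ref{parallel} a), extensions of $\bar E$ across $B'$ are unique up to a unique isomorphism. So the local extensions glue to a bounded bundle over the complement of a closed set of dimension $\leq n-3$. By Lemma \ref{remove} d) it extends to a bundle $\tilde E$ over $M$.

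Finally, the isomorphism $q^*\tilde E\to E$ over $q^{-1}(M\setminus B')$ extends to $Z$, by Lemma \ref{thin} b) and Lemma \ref{parallel} a). The extension commutes with $g$ by Lemma \ref{fibres} b). Thus $(E,g)\cong q^*\tilde E$.
\hfill$\square$

\medskip

We record two consequences. A stable isomorphism is an object of rank one in $\Hom_{FP}$, and $\zeta^*$ preserves ranks. So Corollary 1 of \cite{waldorf} extends as follows.

\begin{corollary}
Let $q$ satisfy the conditions of Theorem \ref{main}, and let $\zeta$ be a lift of $q$. Then $\G_1$ and $\G_2$ are stably isomorphic if and only if there is a 1-morphism of rank one over $\zeta$.
\end{corollary}

The second consequence does not mention gerbes.

\begin{corollary}
Let $\dim Z\geq\dim M\geq2$, and let $q:Z\to M$ be a generic proper surjection. A function $f:M\to\R$ is smooth if and only if $f\circ q$ is smooth.
\end{corollary}

\section{Examples and a Counterexample}
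\label{sec3}

\subsection{Covers without Local Sections}

The cusp $(t,y)\mapsto(t^3+yt,y)$ is a generic proper surjection. Its fibre over the origin is one critical point, so it has no local section there. Nevertheless, morphisms of bundle gerbes descend along it. In particular, this applies to trivializations and gerbe modules, which are morphisms to trivial gerbes.

Such examples fill open sets of maps. Modify the identity of a closed surface by creating a pair of cusps, on the model $(t^3+(y^2-1)t,y)$. Every nearby map is surjective and has a cusp which is alone in its fibre. None of these maps is a subduction, while Theorem \ref{main} gives descent for a residual set of them.

In the analytic case, sections may be missing along a whole hypersurface. Consider
\begin{equation*}
q:\R^2\sqcup\R^2\to\R^2,\qquad q(t,y)=(t^2,y)\ \text{ and }\ q(t,y)=(t^3,y)
\end{equation*}
on the two components. This is a quotient map, by a known argument in the spirit of Joris's theorem \cite{joris}. If $f\circ q$ is smooth, then $f$ is smooth on the closed half-plane $x\geq0$ by Whitney's theorem on even functions \cite{whitney}. So the Taylor series of $f(t^3,y)$ along $t=0$ contain only powers of $t^3$. By Borel's theorem $f$ is then the sum of a smooth function and a function flat along $x=0$, hence smooth. Thus descent holds.

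On the other hand, descent fails for $(t,y)\mapsto(t^3,y)$ alone, and for $v\mapsto v^2$ on $\C$. The functions $x^{1/3}$ and $|z|$ show that these are not quotient maps.

The assumption $n\geq2$ is needed for the implication from (iii) to (iv). The bijection $t\mapsto t^3$ of $\R$ is not a quotient map. It satisfies (iii), since all bundles over $\R$ are trivial and flat.

\subsection{The Limit of the Criterion}

In view of Proposition \ref{necessary}, one may hope that (ii) and (iv) are equivalent for all smooth maps with dense regular points. This is false, even for proper maps between surfaces.

\begin{proposition}
\label{counter}
There is a proper smooth quotient map $q:\C\sqcup(S^1\times S^1)\to\C$ with dense regular points for which (i), (ii) and (iii) fail.
\end{proposition}

\begin{proof}
Choose infinitely many distinct lines $\R e^{\mathrm i\theta_k}$, and disjoint open arcs $I_k$ with dense union in $S^1$. Let $u_k$ be a real function on $I_k$ that is flat at both ends, has exactly one zero, which is simple, and has finitely many critical points. For constants $\epsilon_k>0$ decreasing fast enough, the curve $\gamma$ that equals $\epsilon_ke^{\mathrm i\theta_k}u_k$ on $I_k$ and $0$ elsewhere is smooth. With $\chi(z)=\exp(-1/|z|^2)$, define
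\begin{equation*}
q(v)=v^2\ \text{ on }\C,\qquad q(t,s)=\gamma(t)\exp\big(\mathrm i\chi(\gamma(t))\sin s\big)\ \text{ on }S^1\times S^1.
\end{equation*}
This map is proper. In polar coordinates one sees that $(t,s)$ is regular whenever $\gamma(t)$, $\gamma'(t)$ and $\cos s$ are non-zero. So the regular points are dense.

Suppose that $f\circ q$ is smooth. By Schwarz's theorem \cite{schwarz}, the even function $f(v^2)$ is a smooth function of the invariants $v^2$ and $|v|^2$. Splitting into even and odd parts in the last variable, and using \cite{whitney}, we find $f=f_0+|z|f_1$ with $f_0,f_1$ smooth. Restriction to $s=0$ shows that $f$ is smooth near $0$ on each of the chosen lines. So $f_1$ is flat at $0$ along infinitely many lines, and is therefore flat at $0$. Hence $f$ is smooth, and $q$ is a quotient map.

Consider $b=|z|\,d\arg z$ on $\C\setminus\{0\}$. Its pullbacks to the two components are
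\begin{equation*}
2\,\mathrm{Im}(\bar v\,dv)\quad\text{ and }\quad|\gamma|\;d\big(\chi(\gamma)\sin s\big).
\end{equation*}
They extend to a smooth 1-form $a$ on $Z$ that vanishes at every point of $q^{-1}(0)$. Two curves in $Z$ with the same projection pull $a$ back to the same form, so $a$ is basic. But $db=|z|^{-1}dx\wedge dy$ is unbounded near $0$. Hence (\ref{basic}) fails.
\end{proof}

The example depends on flat functions. I do not know whether the quotient property is sufficient for all proper real analytic maps with dense regular points. Theorem \ref{main} leaves open those which are not of finite singularity type.

\begin{thebibliography}{99}

\bibitem{bm1} E.~Bierstone and P.~D.~Milman, Composite differentiable functions, Ann.\ of Math.\ 116 (1982), 541--558.

\bibitem{bm2} E.~Bierstone and P.~D.~Milman, Semianalytic and subanalytic sets, Publ.\ Math.\ IH\'ES 67 (1988), 5--42.

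\bibitem{boardman} J.~M.~Boardman, Singularities of differentiable maps, Publ.\ Math.\ IH\'ES 33 (1967), 21--57.

\bibitem{bunk1} S.~Bunk, Categorical structures on bundle gerbes and higher geometric prequantisation, PhD thesis, arXiv:1709.06174.

\bibitem{bunk2} S.~Bunk, Sheaves of higher categories on generalised spaces, arXiv:2003.00592.

\bibitem{dm} L.~van den Dries and C.~Miller, Geometric categories and o-minimal structures, Duke Math.\ J.\ 84 (1996), 497--540.

\bibitem{glaeser} G.~Glaeser, Fonctions compos\'ees diff\'erentiables, Ann.\ of Math.\ 77 (1963), 193--209.

\bibitem{gg} M.~Golubitsky and V.~Guillemin, Stable Mappings and Their Singularities, Springer, 1973.

\bibitem{joris} H.~Joris, Une $C^\infty$-application non-immersive qui poss\`ede la propri\'et\'e universelle des immersions, Arch.\ Math.\ 39 (1982), 269--277.

\bibitem{malgrange} B.~Malgrange, Ideals of Differentiable Functions, Oxford University Press, 1966.

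\bibitem{morin} B.~Morin, Formes canoniques des singularit\'es d'une application diff\'erentiable, C.\ R.\ Acad.\ Sci.\ Paris 260 (1965), 5662--5665 and 6503--6506.

\bibitem{ns} T.~Nikolaus and C.~Schweigert, Equivariance in higher geometry, Adv.\ Math.\ 226 (2011), 3367--3408, arXiv:1004.4558.

\bibitem{pawlucki} W.~Paw\l ucki, Le th\'eor\`eme de Puiseux pour une application sous-analytique, Bull.\ Polish Acad.\ Sci.\ Math.\ 32 (1984), 555--560.

\bibitem{saito} K.~Saito, On a generalization of de Rham lemma, Ann.\ Inst.\ Fourier 26 (1976), 165--170.

\bibitem{schwarz} G.~W.~Schwarz, Smooth functions invariant under the action of a compact Lie group, Topology 14 (1975), 63--68.

\bibitem{stevenson} D.~Stevenson, The geometry of bundle gerbes, PhD thesis, arXiv:math/0004117.

\bibitem{uhlenbeck} K.~Uhlenbeck, Removable singularities in Yang--Mills fields, Comm.\ Math.\ Phys.\ 83 (1982), 11--29.

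\bibitem{waldorf} K.~Waldorf, More morphisms between bundle gerbes, Theory Appl.\ Categ.\ 18 (2007), 240--273, arXiv:math/0702652.

\bibitem{trans1} K.~Waldorf, Transgression to loop spaces and its inverse, I: Diffeological bundles and fusion maps, arXiv:0911.3212.

\bibitem{trans2} K.~Waldorf, Transgression to loop spaces and its inverse, II: Gerbes and fusion bundles with connection, arXiv:1004.0031.

\bibitem{sites} K.~Waldorf, Internal geometry and functors between sites, arXiv:2408.04989.

\bibitem{whitney} H.~Whitney, Differentiable even functions, Duke Math.\ J.\ 10 (1943), 159--160.

\end{thebibliography}

\end{document}
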